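\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\h}{\mathbf H}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Characteristic sets and the Frobenius theorem]
{Characteristic sets on the Heisenberg group and the exact smoothness threshold in the Frobenius theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 53C17, 28A75, 26B35}
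\keywords{Characteristic points, tangency sets, Lusin theorem for gradients, modulus of continuity}

\begin{abstract}
We prove that a surface of class $C^{1,\om}$ can be tangent to a non-involutive distribution on a set of positive measure if and only if $\int_0^1(r\om(r))^{-1/2}dr<\infty$. The critical modulus is therefore $r\log^2(1/r)$. This closes the gap between Balogh's theorem on $C^{1,1}$ hypersurfaces in the Heisenberg group and his $C^{1,\alpha}$ counterexamples. We also find the exact regularity in Alberti's Lusin theorem for gradients, for data with any given modulus of continuity, and the exact threshold for the locality of the exterior derivative in every degree.
\end{abstract}
\maketitle

\setlength{\parskip}{5pt}

\section{Introduction}

A non-involutive distribution of planes has no integral surfaces. A smooth surface cannot even be tangent to it on a set of positive measure, whereas a $C^1$ surface can, by a theorem of Alberti \cite{A}. The purpose of this paper is to determine exactly how much smoothness is needed to rule this out.

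\subsection{Characteristic points on the Heisenberg group}

We identify $\h^n$ with $\R^{2n}_x\times\R_t$ in such a way that the horizontal distribution is the kernel of $dt-Jx\cdot dx$, where
\[J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}.\]
A point of a hypersurface is \emph{characteristic} if the tangent space there is horizontal. For a graph $t=u(x)$ this means that
\begin{equation}\label{char}
\nabla u(x)=Jx.
\end{equation}

Derridj \cite{De} showed that the characteristic set of a smooth hypersurface has zero surface measure. Balogh \cite{B} extended this to the class $C^{1,1}$, and constructed hypersurfaces which belong to $C^{1,\alpha}$ for every $\alpha<1$ and whose characteristic sets have positive measure. General distributions were treated by Balogh, Pintea and Rohner \cite{BPR}. Delladio \cite{Dl} showed that the Frobenius condition holds at points where the tangency set has sufficiently high density. More recently Alberti, Massaccesi and Merlo \cite{AMM} described, in the scale of fractional Sobolev spaces, how regularity of the tangency set can be traded against regularity of the surface.

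These results do not decide what happens between $C^{1,1}$ and $\bigcap_{\alpha<1}C^{1,\alpha}$ when nothing is assumed about the tangency set. For $u\in C^{1,1}$ one can differentiate (\ref{char}) at almost every point where it holds, and contradict the symmetry of the Hessian. This argument is already unavailable when $\nabla u$ is log-Lipschitz, since $\nabla u$ may then be nowhere differentiable. We shall see that its conclusion nevertheless survives.

By a \emph{modulus} we mean a continuous, strictly increasing, concave function $\om$ on $[0,\infty)$ with $\om(0)=0$. We write $f\in C^\om$ if $|f(x)-f(y)|\le C\om(|x-y|)$ on each compact set, and $f\in C^{1,\om}$ if $f\in C^1$ and $Df\in C^\om$.

Let $V$ be a $C^1$ distribution of $k$-planes on an open set $U\subset\R^N$, where $2\le k<N$. Locally $V$ is the common kernel of $C^1$ one-forms $\theta_1,\dots,\theta_{N-k}$. We denote by $\mathcal N(V)$ the open set where $V$ is not involutive, that is, the set of points $p$ at which some $d\theta_l$ does not vanish on $V(p)$. The \emph{tangency set} of a $k$-dimensional $C^1$ surface $S\subset U$ is
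\[\tau(S,V)=\{p\in S:T_pS=V(p)\}.\]
The main theorem is an integral test on the modulus.

\begin{thm}\label{t1}
Let $V$ be as above, let $\om$ be a modulus, and consider the integral
\begin{equation}\label{test}
\int_0^1\frac{dr}{\sqrt{r\,\om(r)}}.
\end{equation}
\begin{itemize}
\item[(i)] If (\ref{test}) diverges, then $\HH^k(\tau(S,V)\cap\mathcal N(V))=0$ for every $k$-dimensional surface $S\subset U$ of class $C^{1,\om}$.
\item[(ii)] If (\ref{test}) converges, then every non-empty open subset of $U$ contains a $k$-dimensional surface $S$ of class $C^{1,\om}$ with $\HH^k(\tau(S,V))>0$.
\end{itemize}
\end{thm}

Thus if $\om(r)=r\log^b(1/r)$ for small $r$, then all $C^{1,\om}$ hypersurfaces in $\h^n$ have null characteristic sets if and only if $b\le2$. In particular, part (i) applies to log-Lipschitz gradients and to gradients in the Zygmund class.

Balogh \cite{B} also found that the characteristic set of a $C^{1,1}$ hypersurface may have dimension arbitrarily close to $2n$. Our method gives the exact rate. Let $\Delta(A)$ be the supremum of the Euclidean Hausdorff dimension of $\{x\in[0,1]^{2n}:\nabla u(x)=Jx\}$ over all functions $u$ on $\R^{2n}$ whose gradient is $A$-Lipschitz.

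\begin{thm}\label{t2}
There are constants $c,C>0$, depending only on $n$, such that for all large $A$
\[cA^{-1/2}\le 2n-\Delta(A)\le CA^{-1/2}.\]
\end{thm}

\subsection{Functions with prescribed gradient}

Alberti's theorem states that a continuous, or even Borel, vector field $F$ on $Q_0=[0,1]^k$ agrees with the gradient of a $C^1$ function $u$ outside a set of arbitrarily small measure. Balogh's examples come from a version in which $F$ is Lipschitz and $\nabla u$ is H\"older continuous. If one asks for equality almost everywhere, then $u$ cannot in general be Lipschitz; the optimal continuity of $u$ in that problem was found by Haj{\l}asz and Mirra \cite{HM}.

We determine how the continuity of $\nabla u$ in Alberti's theorem depends on that of $F$. No regularity is required of the two moduli beyond concavity.

\begin{thm}\label{t3}
Let $k\ge2$, let $\mu$ and $\om$ be moduli, and define $g=g(r)$ by $g\,\om(g)=r\mu(r)$. The following are equivalent.
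\begin{itemize}
\item[(i)] $\displaystyle\int_0^1\frac{d\mu(r)}{\om(g(r))}<\infty$.
\item[(ii)] For every $F\in C^\mu(Q_0;\R^k)$ and $\eta>0$ there is $u\in C^{1,\om}(Q_0)$ with $|\{\nabla u\ne F\}|\le\eta$.
\item[(iii)] For every $F\in C^\mu(Q_0;\R^k)$ there is $u\in C^{1,\om}(Q_0)$ with $|\{\nabla u=F\}|>0$.
\end{itemize}
\end{thm}

For example, if $\mu(r)=r^\alpha$ with $0<\alpha\le1$, and $\om(r)=r^\alpha\log^b(1/r)$ for small $r$, these statements hold exactly when $b>1+\alpha$.

\subsection{Locality of the exterior derivative}

Part (i) of Theorem \ref{t1} is a statement about one-forms: the exterior derivative of a form should vanish almost everywhere on the zero set of the form. This fails for continuous forms; see Alberti, Bianchini and Crippa \cite{ABC} for the case of the divergence. The threshold turns out to depend on the degree.

\begin{thm}\label{t4}
Let $1\le j<k$ and let $\om$ be a modulus. The following are equivalent.
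\begin{itemize}
\item[(i)] $\displaystyle\int_0^1\Bigl(\frac r{\om(r)}\Bigr)^{j/(j+1)}\frac{dr}r=\infty$.
\item[(ii)] Whenever $\beta$ is a $j$-form of class $C^\om$ on an open subset of $\R^k$ and its distributional derivative $d\beta$ is locally integrable, we have $d\beta=0$ almost everywhere on $\{\beta=0\}$.
\end{itemize}
\end{thm}

For $\om(r)=r\log^b(1/r)$ the condition reads $b\le1+1/j$.

The construction behind Theorem \ref{t1}(ii) is that of Alberti and Balogh, with the widths of the gaps chosen optimally. The main new point is the converse. By Stokes' theorem, small cycles through a point of the set in question must leave that set by a definite amount. We show that these excursions occupy essentially disjoint regions at different scales, and then add up their volumes.

\section{Elementary facts about moduli of continuity}\label{moduli}

We shall use without comment that $\om(t)/t$ is non-increasing, so that $\om(Ct)\le C\om(t)$ for $C\ge1$, and $t\le C\om(t)$ on bounded intervals.

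All four theorems are proved with the same system of scales. Given $j\ge1$ and moduli $\mu,\om$, define $g=g(r)$ by $g^j\om(g)=r^j\mu(r)$. For the positive integers $i$ with $4^{-i}\le\mu(1)$, define $r_i$, $g_i$ and $\ep_i$ by
\begin{equation}\label{scales}
\mu(r_i)=4^{-i},\qquad g_i=g(r_i),\qquad \ep_i=\Bigl(\frac{g_i}{r_i}\Bigr)^j=\frac{4^{-i}}{\om(g_i)}.
\end{equation}
Both $r_i$ and $g_i$ decrease to $0$, and $r_{i+1}\le r_i/4$ by concavity. In Theorem \ref{t3} we take $j=1$, in Theorem \ref{t4} we take $\mu(r)=r$, and in Theorems \ref{t1} and \ref{t2} we do both.

\begin{lem}\label{series}
The series $\sum\ep_i$ converges if and only if $\int_0^1 d\mu(r)/\om(g(r))<\infty$. If $\mu(r)=r$, then
\begin{equation}\label{ratio}
4\le g_i/g_{i+1}\le16,
\end{equation}
and the series converges if and only if $\int_0^1(t/\om(t))^{j/(j+1)}\,dt/t<\infty$.
\end{lem}

\begin{proof}
Since $\om(g(r))$ is increasing,
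\[\tfrac34\ep_i\le\int_{r_{i+1}}^{r_i}\frac{d\mu(r)}{\om(g(r))}\le3\ep_{i+1}.\]
If $\mu(r)=r$, then $g_i^j\om(g_i)=4^{-i(j+1)}$. Hence $\rho=g_i/g_{i+1}$ satisfies $\rho^j\le4^{j+1}\le\rho^{j+1}$, which gives (\ref{ratio}). Moreover $\ep_i=(g_i/\om(g_i))^{j/(j+1)}$, so that
\[\ep_{i+1}\log4\le\int_{g_{i+1}}^{g_i}\Bigl(\frac t{\om(t)}\Bigr)^{j/(j+1)}\frac{dt}t\le\ep_i\log16.\qedhere\]
\end{proof}

For Theorem \ref{t3} we also need functions in $C^\mu$ that oscillate as much as possible at every point. The sequence $t_l$ below is the usual discretisation of a concave function, which goes back to Oskolkov \cite{O}.

\begin{lem}\label{rough}
The indices $i$ can be divided into two sets, each of which has the following property. There are $f\in C^\mu(\R)$, $c>0$ and numbers $0<h_i\le r_i$ such that
\[\max_\pm|f(x\pm h_i)-f(x)|\ge c\,4^{-i}\]
for all $x\in\R$ and all $i$ in the set.
\end{lem}

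\begin{proof}
If $\mu(t)/t$ is bounded, take $f(x)=x$ and $h_i=r_i$. Otherwise let $t_0=1$, write $a_l=\mu(t_l)$ and $b_l=a_l/t_l$, and let $t_{l+1}$ be the largest $t$ for which
\[\mu(t)\le a_l/20\quad\text{and}\quad\mu(t)/t\ge20\,b_l.\]
Then $t_l$ decreases to $0$, and one of these two inequalities is an equality at $t=t_{l+1}$. Put $\mu_l(r)=\min\{a_l,b_lr\}$, and note that $\mu_l\le\mu$.

For $t_{l+1}<r\le t_l$, let $\ell=\ell(r)\in\{l,l+1\}$ be an index for which $\mu_\ell(r)$ is the larger of $\mu_l(r)=b_lr$ and $\mu_{l+1}(r)=a_{l+1}$. We have $\mu(r)\le\min\{a_l,b_{l+1}r\}$, so the equality just mentioned gives
\begin{equation}\label{dom1}
\mu(r)\le20\,\mu_\ell(r).
\end{equation}
Since $a_m$ decreases and $b_m$ increases by a factor of at least $20$ at each step, we also have
\begin{equation}\label{dom2}
\mu_m(r)\le20^{1-|m-\ell|}\mu_\ell(r)\quad\text{for all }m.
\end{equation}

Divide the indices $i$ according to the parity of $\ell(r_i)$. Fix one parity and let
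\[f(x)=\sum_m a_m\dist(x/t_m,\Z),\]
where $m$ runs over the non-negative integers of that parity. On an interval of length $r\le1$ the $m$th term varies by at most $\mu_m(r)$. Hence $f\in C^\mu$ by (\ref{dom2}).

Suppose that $\ell=\ell(r_i)$ has the chosen parity, and put $h_i=\frac14\min\{r_i,t_\ell\}$. The corners of the $\ell$th term are spaced $t_\ell/2$ apart. This term is therefore affine on one of $[x-h_i,x]$ and $[x,x+h_i]$, and its increment there has absolute value $b_\ell h_i=\mu_\ell(r_i)/4$. By (\ref{dom2}) the other terms contribute at most
\[2\sum_{p\ge1}20^{1-2p}\mu_\ell(r_i)\le\mu_\ell(r_i)/8.\]
In view of (\ref{dom1}), the lemma holds with $c=1/160$.
\end{proof}

\section{Decomposition of the complement of a compact set}\label{decomp}

Let $E\subset\R^k$ be compact and non-empty, and write $\delta(x)=\dist(x,E)$. With the notation (\ref{scales}), we single out the part of the complement of $E$ that belongs to the $i$th scale by means of the weight
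\[\Phi_i(x)=\frac{\om(\delta(x))}{\om(g_i)}\,\one_{\{\delta\le g_i\}}(x).\]

\begin{defn}
A \emph{test cycle} is a round $j$-dimensional sphere passing through the origin or, when $j=1$, the boundary of a rectangle with a vertex at the origin.
\end{defn}

Every test cycle $\Gamma$ is connected and satisfies
\begin{equation}\label{lower}
\HH^j(\Gamma\cap B(y,t))\ge c_j\,t^j\quad\text{for }y\in\Gamma\text{ and }0<t\le\tfrac12\diam\Gamma.
\end{equation}
For rectangles this follows from connectedness, so the constant does not depend on their shape.

\begin{thm}[Key Estimate]\label{key}
Let $K\ge1$ and let $\Gamma$ be a test cycle with $\HH^j(\Gamma)\le Kr_i^j$. Let $X$ be the set of points $x$ such that $\delta(x)\le g_i/2$ and
\begin{equation}\label{flux}
\int_{x+\Gamma}\om(\delta)\,d\HH^j\ge K^{-1}4^{-i}r_i^j.
\end{equation}
Then
\[\ep_i|X|\le C\int_{\R^k}\Phi_i,\]
where $C$ depends only on $j$ and $K$.
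\end{thm}

\begin{proof}
We claim that
\begin{equation}\label{claim}
\int_{x+\Gamma}\Phi_i\,d\HH^j\ge c\,g_i^j\quad\text{for all }x\in X.
\end{equation}
There are two cases.
\begin{itemize}
\item[(i)] If $\delta\le g_i$ on all of $x+\Gamma$, then (\ref{claim}) follows from (\ref{flux}), because $4^{-i}r_i^j=g_i^j\om(g_i)$.
\item[(ii)] Suppose that $\delta>g_i$ somewhere on $x+\Gamma$. Since $x\in x+\Gamma$ and $\delta$ is $1$-Lipschitz, we have $\diam\Gamma>g_i/2$, and by connectedness there is $y\in x+\Gamma$ with $\delta(y)=g_i/2$. On $B(y,g_i/4)$ we have $g_i/4\le\delta\le g_i$, and hence $\Phi_i\ge1/4$. Now (\ref{claim}) follows from (\ref{lower}).
\end{itemize}
Integrating (\ref{claim}) over the closed set $X$ and applying Fubini's theorem, we obtain
\[c\,g_i^j|X|\le\HH^j(\Gamma)\int\Phi_i\le Kr_i^j\int\Phi_i.\qedhere\]
\end{proof}

The weights $\Phi_i$ may overlap heavily where $\om$ is nearly constant. However, the scales responsible for this can be discarded without affecting the divergence of $\sum\ep_i$.

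\begin{propn}\label{overlap}
If $\sum_{i\in\II}\ep_i=\infty$, then there is $\II'\subset\II$ such that
\[\sum_{i\in\II'}\ep_i=\infty\quad\text{and}\quad\sum_{i\in\II'}\Phi_i\le3.\]
\end{propn}

We prove this in the next section. Together with the Key Estimate it gives the criterion that we shall apply.

\begin{cor}\label{null}
Suppose that $\sum_{i\in\II}\ep_i=\infty$ and let $K\ge1$. Suppose that for each $i\in\II$ there are two test cycles of measure at most $Kr_i^j$ such that every $x\in E$ satisfies (\ref{flux}) for at least one of them. Then $|E|=0$.
\end{cor}

\begin{proof}
The Key Estimate gives $\ep_i|E|\le2C\int\Phi_i$ for $i\in\II$. Sum this over $i\in\II'$. The right-hand side has a finite sum, because all the $\Phi_i$ vanish outside one bounded set.
\end{proof}

\section{The proof of Proposition \ref{overlap} and the divergent case}\label{diverge}

\begin{proof}[Proof of Proposition \ref{overlap}]
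For $l\in\Z$ let
\[\II_l=\{i\in\II:2^{-l-1}<\om(g_i)\le2^{-l}\},\]
and let $\II'$ consist of the least elements of the non-empty sets $\II_l$. If $i^*$ is the least element of $\II_l$, then
\[\sum_{i\in\II_l}\ep_i\le2^{l+1}\sum_{i\ge i^*}4^{-i}\le\tfrac83\,\ep_{i^*}.\]
Hence $\sum_{\II'}\ep_i=\infty$.

If $\delta(x)=0$, then every $\Phi_i(x)$ vanishes. Otherwise choose $l$ with $2^{-l-1}<\om(\delta(x))\le2^{-l}$. Only indices in $\II_{l-p}$ with $p\ge0$ can have $\Phi_i(x)\ne0$. For such an index, $\Phi_i(x)\le1$ if $p=0$ and $\Phi_i(x)\le2^{1-p}$ if $p\ge1$. As $\II'$ contains at most one index for each $p$, the sum is at most $3$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii) in Theorem \ref{t4}]
Take $\mu(r)=r$, so that $r_i=4^{-i}$ and $\sum\ep_i=\infty$ by Lemma \ref{series}. Suppose that (ii) fails for some $\beta$. After relabelling the coordinates, we may assume that the coefficient $h$ of $dx_1\wedge\dots\wedge dx_{j+1}$ in $d\beta$ is non-zero on a subset of $\{\beta=0\}$ of positive measure.

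Let $B_i$ be the ball in $\R^{j+1}\times\{0\}$ with centre $r_ie_1$ and radius $r_i$. Its boundary $\Gamma_i$ is a test cycle. Stokes' formula
\[\int_{x+\Gamma_i}\beta=\int_{x+B_i}h\,d\HH^{j+1}\]
holds for almost every $x$ at distance more than $2r_i$ from the complement of the domain. Indeed, it holds for the mollifications of $\beta$, and both sides converge in $L^1_{\rm loc}$ as functions of $x$. By Fubini's theorem and Lebesgue's differentiation theorem in $\R^{j+1}$, the average of $h$ over $x+B_i$ tends to $h(x)$ for almost every $x$. Hence there are a compact set $E\subset\{\beta=0\}$ with $|E|>0$, a constant $c>0$ and an index $i_0$ such that
\[\Bigl|\int_{x+\Gamma_i}\beta\Bigr|\ge c\,r_i^{j+1}\quad\text{for }x\in E\text{ and }i\ge i_0.\]
Since $\beta$ vanishes on $E$, we have $|\beta|\le C\om(\delta)$ near $E$. Thus (\ref{flux}) holds, with a fixed $K$, for all $x\in E$ and all large $i$. This contradicts Corollary \ref{null}.
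\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
The assertion is local. Let $\Psi$ be a $C^{1,\om}$ parametrisation of a piece of $S$ near which the forms $\theta_l$ are defined. The one-forms $\beta_l=\Psi^*\theta_l$ are of class $C^\om$ and vanish on $\Psi^{-1}(\tau(S,V))$. Approximating $\Psi$ in $C^1$ by smooth maps shows that $d\beta_l=\Psi^*d\theta_l$ in the sense of distributions.

The integral (\ref{test}) is the one in Theorem \ref{t4} with $j=1$. Therefore all the forms $\Psi^*d\theta_l$ vanish at almost every $x\in\Psi^{-1}(\tau(S,V))$. At such a point the range of $D\Psi(x)$ is $V(\Psi(x))$, and so $\Psi(x)\notin\mathcal N(V)$.
\end{proof}

\begin{proof}[Proof that (iii) implies (i) in Theorem \ref{t3}]
Suppose that (i) fails, so that $\sum\ep_i=\infty$ with $j=1$. We first replace $\om$ by $\om+\mu$, which can only enlarge $C^{1,\om}$. For $t=\frac12\min\{g_i,r_i\}$ we have
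\[t\,(\om(t)+\mu(t))\le\tfrac12g_i\om(g_i)+\tfrac12r_i\mu(r_i)=r_i\mu(r_i).\]
The new value of $\ep_i$ is thus at least $\frac12\min\{\ep_i,1\}$, and the series still diverges. So we may assume that $\om\ge\mu$.

The series diverges over one of the two sets in Lemma \ref{rough}. Call this set $\II$, take the corresponding $f$ and $h_i$, and put
\[F(x)=f(x_1)\,e_2.\]
Let $u\in C^{1,\om}(Q_0)$ and let $E$ be a non-empty compact subset of $\{\nabla u=F\}$ lying in the interior of $Q_0$. Then $|F-\nabla u|\le C\om(\delta)$ on $Q_0$.

Let $\Gamma_i^\pm$ be the boundary of the rectangle spanned by $\pm h_ie_1$ and $r_ie_2$; its length is at most $4r_i$. For $x\in E$ and large $i$, the circulation of $F-\nabla u$ around $x+\Gamma_i^\pm$ has absolute value
\[r_i\,|f(x_1\pm h_i)-f(x_1)|.\]
If $i\in\II$, this is at least $c\,4^{-i}r_i$ for one choice of sign. Corollary \ref{null} gives $|E|=0$. Since $E$ and $u$ were arbitrary, (iii) fails for this $F$.
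\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{converge}

The remaining parts of Theorems \ref{t1} and \ref{t3} follow from a single construction.

\begin{propn}\label{build}
Let $j=1$ and suppose that $\sum\ep_i<\infty$. Let $F:Q_0\times\R^m\to\R^{m\times k}$ be bounded, with $|F(p)-F(q)|\le C\mu(|p-q|)$ for all $p,q$. For every $\eta>0$ there are $u\in C^{1,\om}(\R^k;\R^m)$ with $|u|\le\eta$ and a compact set $E\subset Q_0$ with $|Q_0\setminus E|\le\eta$ such that
\[Du(x)=F(x,u(x))\quad\text{for all }x\in E.\]
\end{propn}

\begin{proof}
Choose $i_0$ so large that $\sum_{i\ge i_0}\ep_i\le\min\{1/4,\eta/(2k)\}$. For $i\ge i_0$ we define families $\QQ_i$ of congruent closed cubes with side $s_i\in[r_i/2,r_i]$. The family $\QQ_{i_0}$ is a subdivision of $Q_0$. The \emph{core} $Q^\flat$ of $Q\in\QQ_i$ is the concentric closed cube with side $(1-2\ep_i)s_i$. This side is at least $r_i/4\ge r_{i+1}$, so we may subdivide the cores to obtain $\QQ_{i+1}$. Put
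\[G_i=\bigcup_{Q\in\QQ_i}(Q\setminus Q^\flat),\qquad E=\bigcap_{i\ge i_0}\bigcup_{Q\in\QQ_i}Q^\flat.\]
The sets $G_i$ are pairwise disjoint, and $|E|=\prod_{i\ge i_0}(1-2\ep_i)^k\ge1-\eta$.

For $Q\in\QQ_i$ let $x_Q$ be its centre. Since $\ep_is_i\ge g_i/2$, there is a smooth function $\chi_Q$, supported in the interior of $Q$ and equal to $1$ on $Q^\flat$, with $|D^p\chi_Q|\le Cg_i^{-p}$ for $p=0,1,2$. Starting from $u_{i_0-1}=0$, define
\[A_Q=F(x_Q,u_{i-1}(x_Q)),\qquad v_i(x)=\sum_{Q\in\QQ_i}\chi_Q(x)\,(A_Q-A_{\widehat Q})(x-x_Q),\qquad u_i=u_{i-1}+v_i.\]
Here $\widehat Q\in\QQ_{i-1}$ is the cube containing $Q$, and $A_{\widehat Q}=0$ when $i=i_0$.

By induction, $u_i$ is affine on $Q^\flat$ with derivative $A_Q$, and $u_i(x_Q)=u_{i-1}(x_Q)$. Since $F$ is bounded, it follows that
\begin{equation}\label{close}
|F(x,u_i(x))-Du_i(x)|\le C\mu(r_i)=C4^{-i}\quad\text{for }x\in Q^\flat,\ Q\in\QQ_i.
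\end{equation}
In particular, $|A_Q-A_{\widehat Q}|\le C4^{-i}$ for $Q\in\QQ_i$ and $i>i_0$. Recalling that $4^{-i}r_i/g_i=\om(g_i)$ and $4^{-i}\le\om(g_i)$, we find that for $i>i_0$
\begin{equation}\label{vi}
|Dv_i|\le C4^{-i}+C\om(g_i)\one_{G_i},\qquad|D^2v_i|\le C\,\frac{\om(g_i)}{g_i}\,\one_{G_i}.
\end{equation}
Also $|v_i|\le Cr_i$ for all $i\ge i_0$. The constants do not depend on $i_0$.

Each point lies in at most one $G_i$, so that
\begin{equation}\label{tail}
\sum_{i\ge p}|Dv_i|\le C\om(g_p)\quad\text{for }p>i_0.
\end{equation}
Thus $u_i$ converges in $C^1$ to a function $u$ with $|u|\le Cr_{i_0}$, and this is at most $\eta$ if $i_0$ is large. By (\ref{close}), $Du=F(\cdot,u)$ on $E$.

It remains to estimate $|Du(x)-Du(y)|$, where $|x-y|=t>0$. The function $v_{i_0}$ is smooth and may be ignored. By (\ref{tail}), the terms with $g_i<t$ contribute at most $C\om(t)$. If $g_i\ge t$, then $\om(g_i)/g_i\le\om(t)/t$. By (\ref{vi}) and the disjointness of the $G_i$, the sum of these terms has second derivatives bounded by $C\om(t)/t$, so it too contributes at most $C\om(t)$.
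\end{proof}

\begin{proof}[Completion of the proofs of Theorems \ref{t1} and \ref{t3}]
In Theorem \ref{t3}, (i) implies (ii) by Lemma \ref{series} and Proposition \ref{build} with $m=1$. It is clear that (ii) implies (iii).

For Theorem \ref{t1}(ii), take $\mu(r)=r$ and $m=N-k$. After an affine change of coordinates, the given open set contains the product of $Q_0$ with the closed unit ball of $\R^m$, and near this product $V(x,y)$ is the graph of a matrix $F(x,y)$ of class $C^1$. Multiplying by a cutoff function outside the product makes $F$ bounded and Lipschitz on $Q_0\times\R^m$. Apply Proposition \ref{build} with $\eta=1/2$, and let $S$ be the graph of $u$ over the interior of $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $A\ge1$, and take $k=2n$, $j=1$, $\mu(r)=r$ and $\om(r)=Ar$. Then
\[r_i=4^{-i},\qquad g_i=A^{-1/2}4^{-i},\qquad\ep_i=A^{-1/2}.\]
Suppose that $\nabla u$ is $A$-Lipschitz and that $E=\{x\in Q_0:\nabla u(x)=Jx\}$ is non-empty. Then $|\nabla u(x)-Jx|\le2\om(\delta(x))$ everywhere. Around any circle of radius $r_i$ parallel to the $(x_1,x_{n+1})$-plane, the circulation of $\nabla u-Jx$ has absolute value $2\pi r_i^2$. Hence (\ref{flux}) holds for all $x$, with an absolute constant $K$.

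Put
\[m_i=|\{\delta\le g_i\}|,\qquad M_i=\sum_{l\ge i}4^{i-l}m_l,\]
so that $m_i\le M_i\le\frac43m_i$. The Key Estimate gives
\[A^{-1/2}m_{i+1}\le C\int\Phi_i\le C\sum_{l\ge i}4^{i-l}(m_l-m_{l+1})=C(M_i-M_{i+1}).\]
Therefore $M_i\ge(1+cA^{-1/2})M_{i+1}$, with $c$ absolute. The upper Minkowski dimension of $E$, and hence its Hausdorff dimension, is at most $2n-\log_4(1+cA^{-1/2})$. This proves the lower bound for $2n-\Delta(A)$.

For the upper bound, fix $0<\ep\le1/4$ and repeat the construction of Proposition \ref{build} for $F(x)=Jx$, with the following cubes. Start from $\QQ_0=\{Q_0\}$, let each core have $1-2\ep$ times the side of its cube, and divide each core into $2^{2n}$ cubes. Then $s_i=(\frac12-\ep)^i$ and $|A_Q-A_{\widehat Q}|\le Cs_i$, and we may take $|D^p\chi_Q|\le C(\ep s_i)^{-p}$. Hence
\[|Dv_i|\le Cs_i/\ep,\qquad|D^2v_i|\le C\ep^{-2}\one_{G_i}\qquad(i\ge0).\]
The limit $u$ has a $C\ep^{-2}$-Lipschitz gradient and satisfies (\ref{char}) on $E$. The set $E$ is a self-similar Cantor set, of Hausdorff dimension
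\[\frac{2n\log2}{\log2-\log(1-2\ep)}\ge2n-C\ep.\]
It remains to take $\ep$ to be a suitable multiple of $A^{-1/2}$.
\end{proof}

\section{Remarks}

The dimension of the surface need not equal the rank of the distribution. If (\ref{test}) diverges, the proof of Theorem \ref{t1}(i) shows that all the $d\theta_l$ vanish on $T_pS$ at almost every point $p$ for which $T_pS\subset V(p)$. In $\h^n$ this forces $T_pS$ to be isotropic. The horizontal points of a $C^{1,\om}$ surface of dimension $k$, with $n<k\le2n$, therefore form an $\HH^k$-null set. This is sharp for each such $k$, as one sees by applying Theorem \ref{t1}(ii) to a $k$-dimensional subbundle of the horizontal bundle.

The integral (\ref{test}) does not depend on $V$, $k$ or $N$, and its convergence is unaffected if $\om$ is multiplied by a constant. In the class $C^{1,1}$ the constant is instead detected by the dimension, as Theorem \ref{t2} shows. We do not know whether $A^{1/2}(2n-\Delta(A))$ has a limit as $A\to\infty$.

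When $j=1$ and the integral in Theorem \ref{t4} converges, Theorem \ref{t3} already provides a counterexample, namely $\beta=x_1\,dx_2-du$, for which $d\beta$ is constant. For $j\ge2$ the removal of a layer around every cube would cost a proportion $g_i/r_i$ of the volume, while we can only afford $(g_i/r_i)^j$. We therefore carry the flux along thin tubes. These form the standard tree of branched transport \cite{X}, and $j/(j+1)$ is the critical exponent of that problem in $\R^{j+1}$.

\section{Proof of Theorem \ref{t4}}

We showed in Section \ref{diverge} that (i) implies (ii). Suppose now that (i) fails, so that $\sum\ep_i<\infty$ with $\mu(r)=r$ and $r_i=4^{-i}$. Put $d=j+1$. We shall construct a vector field $v\in C^\om(\R^d;\R^d)$ with $\dv v\in L^1$, and a set $E$ of positive measure on which $v=0$ and $\dv v=1$. Contracting $dx_1\wedge\dots\wedge dx_d$ with $v$ and pulling back by the projection $\R^k\to\R^d$ then gives a $j$-form that violates (ii).

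Let $i_0$ be large; in particular, $g_i\le r_i/16$ for $i\ge i_0$. Let $P_0=[0,r_{i_0}]^d$. The cubes of \emph{generation} $i\ge i_0$ are the closed cubes of side $r_i$ in the regular subdivision of $P_0$, so each cube has $4^d$ children. Fix a smooth radial function $\vp\ge0$ of integral one, supported in the unit ball. Put $\vp_i(x)=g_i^{-d}\vp(x/g_i)$ and, for a cube $Q$ of generation $i$ with centre $x_Q$,
\[\rho_Q(x)=|Q|\,\vp_i(x-x_Q).\]

Join $x_Q$ to the centre of each child of $Q$ by a polygonal path that changes the coordinates one at a time, each of them once. Let $\gamma_Q$ be the union of these paths, and let $T_Q$ be its closed $g_i$-neighbourhood. We need two geometric facts.
\begin{itemize}
\item[(a)] The set $\gamma_Q$ lies in $Q$, at distance at least $r_i/8$ from $\partial Q$. Hence $T_Q$ lies in $Q$, at distance at least $r_i/16$ from $\partial Q$.
\item[(b)] On each segment of $\gamma_Q$ some coordinate is constant and equal to a multiple of $r_{i+2}$. Hence $\gamma_Q$ does not meet the interior of any cube of generation $i+2$ or later.
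\end{itemize}

There is a smooth vector field $w_Q$, supported in $T_Q$, such that
\begin{equation}\label{wQ}
\dv w_Q=\sum_{Q'\text{ child of }Q}\rho_{Q'}-\rho_Q,\qquad|w_Q|\le C\om(g_i),\qquad|Dw_Q|\le C\,\frac{\om(g_i)}{g_i}.
\end{equation}
To see this, note that for a segment from $a$ to $b$ with unit direction $e$, the field
\[-e\int_0^{|b-a|}\vp_i(x-a-se)\,ds\]
has divergence $\vp_i(x-b)-\vp_i(x-a)$. Also, the radial field
\[x\int_0^1(\vp_{i+1}-\vp_i)(sx)\,s^{d-1}\,ds\]
has divergence $\vp_{i+1}-\vp_i$ and vanishes for $|x|\ge g_i$. By (\ref{ratio}), both fields are $O(g_i^{1-d})$ and have derivatives $O(g_i^{-d})$. For each child $Q'$, add the fields of the first kind along its path to the field of the second kind centred at $x_{Q'}$, and multiply by $|Q'|$. The sum over the children satisfies (\ref{wQ}), because $r_i^dg_i^{1-d}=\om(g_i)$. From (\ref{wQ}) we get, uniformly in $Q$,
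\begin{equation}\label{modw}
|w_Q(x)-w_Q(y)|\le C\om(g_i)\min\{1,|x-y|/g_i\}\le C\om(|x-y|).
\end{equation}

We now use a stopping rule to limit the overlap of the tubes. Declare $P_0$ to be \emph{active}. A child $Q$ of an active cube is \emph{stopped} if $T_Q$ meets $T_P$ for some ancestor $P$ of $Q$ other than its parent, and is active otherwise. Set
\[v=\sum_{Q\text{ active}}w_Q.\]
By (a), two tubes can meet only if their cubes are nested. If both cubes are active and distinct, one is then the parent of the other. Each point therefore lies in at most two active tubes. It follows from (\ref{wQ}) that the series, summed by generations, converges uniformly, and from (\ref{modw}) that $v\in C^\om$.

Let $Z_p$ be the union of the active cubes of generation $p$, and let $Z=\bigcap_pZ_p$. By (\ref{wQ}), the sum of the $w_Q$ over the active cubes of generation less than $p$ has divergence
\[\sum_{\substack{Q\text{ active}\\\text{of generation }p}}\rho_Q+\sum_{\substack{Q\text{ stopped}\\\text{of generation}\le p}}\rho_Q-\rho_{P_0}.\]
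When tested against a fixed Lipschitz function, the first sum differs from $\one_{Z_p}$ by $O(r_p)$. The second converges in $L^1$, since stopped cubes have disjoint interiors. Hence
\begin{equation}\label{div}
\dv v=\one_Z+\sum_{Q\text{ stopped}}\rho_Q-\rho_{P_0}\in L^1(\R^d).
\end{equation}

Finally, for $P$ of generation $i$, let $T_P^*$ be the closed $(1+16\sqrt d)g_i$-neighbourhood of $\gamma_P$. Then
\[|T_P^*|\le Cr_ig_i^{d-1}=C\ep_i|P|.\]
If $i_0$ is large enough, the set $E=P_0\setminus\bigcup_PT_P^*$, where $P$ runs over the cubes of all generations, therefore has measure at least $|P_0|/2$. Both $v$ and $\rho_{P_0}$ vanish on $E$.

Suppose that a cube $Q$ of generation $p$ is stopped because of an ancestor $P$ of generation $i\le p-2$. A point of $T_Q\cap T_P$ lies within $g_i$ of $\gamma_P$. By (a) and (b), it lies at distance at least $r_p/16$ from $\gamma_P$. Thus $r_p\le16g_i$, and so $Q\subset T_P^*$. Consequently no stopped cube meets $E$. This shows that $E\subset Z$, and that the sum in (\ref{div}) vanishes on $E$. Hence $\dv v=1$ almost everywhere on $E$, which completes the proof.\qed

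\begin{thebibliography}{99}

\bibitem{A} G. Alberti, \emph{A Lusin type theorem for gradients}, J. Funct. Anal. 100 (1991), 110--118.

\bibitem{ABC} G. Alberti, S. Bianchini and G. Crippa, \emph{On the $L^p$-differentiability of certain classes of functions}, Rev. Mat. Iberoam. 30 (2014), 349--367.

\bibitem{AMM} G. Alberti, A. Massaccesi and A. Merlo, \emph{Frobenius theorem and fine structure of tangency sets to non-involutive distributions}, preprint, 2025.

\bibitem{B} Z. M. Balogh, \emph{Size of characteristic sets and functions with prescribed gradient}, J. Reine Angew. Math. 564 (2003), 63--83.

\bibitem{BPR} Z. M. Balogh, C. Pintea and H. Rohner, \emph{Size of tangencies to non-involutive distributions}, Indiana Univ. Math. J. 60 (2011), 2061--2092.

\bibitem{Dl} S. Delladio, \emph{The tangency of a $C^1$ smooth submanifold with respect to a non-involutive $C^1$ distribution has no superdensity points}, Indiana Univ. Math. J. 68 (2019), 393--412.

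\bibitem{De} M. Derridj, \emph{Sur un th\'eor\`eme de traces}, Ann. Inst. Fourier (Grenoble) 22 (1972), 73--83.

\bibitem{HM} P. Haj{\l}asz and J. Mirra, \emph{The Lusin theorem and horizontal graphs in the Heisenberg group}, Anal. Geom. Metr. Spaces 1 (2013), 295--301.

\bibitem{O} K. I. Oskolkov, \emph{Approximation properties of summable functions on sets of full measure}, Mat. Sb. 103 (1977), 563--589.

\bibitem{X} Q. Xia, \emph{Optimal paths related to transport problems}, Commun. Contemp. Math. 5 (2003), 251--279.

\end{thebibliography}

\end{document}
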